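\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Behavioral Foundations of Information Acquisition\\ with $\alpha$-Divergence Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes the $\alpha$-information of \citet{ui2026} and the Csisz\'ar information of \citet{bdp2025} by axioms on state-dependent stochastic choice, without assuming posterior separability or smoothness. The axioms refer to the decision maker's default, which is her behavior in a state where all actions pay the same. Anonymity of states and two axioms on defaults hold if and only if the cost is the minimal average divergence of the choice probabilities from a reference distribution. Adding a pairwise law of demand yields exactly Csisz\'ar information. Adding betweenness as well yields exactly $\alpha$-information, and the default then identifies $\alpha$ without knowledge of utility. We also give a necessary and sufficient condition for a finite data set to be rationalized by some $f$-information cost. These results answer the revealed-preference question left open by \citet{bdp2025}.
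\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}

This paper determines which patterns of choice are equivalent to information acquisition with $\alpha$-divergence costs and, more generally, with Csisz\'ar information costs. The mutual-information model of \citet{sims2003} is tractable \citep{mm2015} and has a complete behavioral characterization \citep{cdl2022}, but experimental subjects respond to incentives less than it predicts \citep{dn2023}. \citet{bdp2025} (henceforth BDP) propose the larger class of $f$-information costs, whose symmetric separable members are the informations of \citet{csiszar1972}. \citet{ui2026} singles out a one-parameter subfamily, the $\alpha$-information, whose optimal rules have a $q$-logit form. Both models are defined by a functional form, and both involve an unobserved reference distribution over actions. BDP leave their revealed-preference characterization as an open problem.

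Our starting point is that the reference distribution can be observed. Add to a decision problem a state in which all actions pay the same. Payoffs give no guidance in that state, so the decision maker does there whatever makes her information cheapest. We call this behavior her \emph{default}. It can be defined for any information cost, and so it can appear in axioms.

The main result is that five axioms characterize $\alpha$-information among all convex, Blackwell-monotone costs under which information is never free and fully mixed rules are feasible. The first three say that the names of states do not matter, that adding a tie state does not disturb behavior elsewhere, and that two environments with the same default can be pooled without changing behavior. They hold if and only if the cost is an \emph{information radius}, the minimal average divergence of the conditional choice probabilities from a common distribution. The fourth axiom is a law of demand for pairs of actions, and it reduces the class to Csisz\'ar information. The fifth says that an action with intermediate payoffs is chosen on intermediate evidence, and it reduces the class to $\alpha$-information. No axiom mentions a functional form. The minimization, the additive structure and the power function are all conclusions.

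We obtain two further results. First, $\alpha$ can be read from one choice rule and its default, with no knowledge of utility or of the scale of the cost. Second, we characterize the finite data sets that are consistent with general $f$-information. The condition attaches a number to each observed problem and rules out the profitable reallocations of posteriors that are balanced with respect to these numbers.

Earlier characterizations concern either all costs \citep{cd2015,ddmo2017} or posterior-separable costs and their special cases \citep{deoliveira2014,cdl2022,denti2022,dm2025}. They do not isolate the models studied here, since BDP show that Csisz\'ar information meets the posterior-separable class only at mutual information. \citet{csaba2021} studies rational inattention with the information of \citet{sibson1969}, a monotone transformation of $\alpha$-information. Our second step is related to the axioms for additive perturbed utility in \citet{fis2015} and for $f$-divergence inference rules in \citet{csiszar1991} and \citet{tresor2026}. In those papers there is no information acquisition, and no reference distribution is chosen by the agent.

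Section \ref{sec:model} describes the model. Sections \ref{sec:radius}, \ref{sec:csiszar} and \ref{sec:alpha} characterize the information radius, Csisz\'ar information and $\alpha$-information, respectively. Section \ref{sec:finite} treats finite data. Section \ref{sec:discussion} discusses the axioms. The appendix contains the proofs.

\section{Information acquisition}\label{sec:model}

A \emph{problem} $(\pi,u)$ consists of a finite state space $\Theta$, a full-support prior $\pi$, a finite action set $A$, and payoffs $u(a,\theta)\in\R$. We write $u_\theta=u(\cdot,\theta)\in\R^A$. Distinct actions may have equal payoffs. A \emph{rule} is a family $P\in\Delta(A)^\Theta$, and it is \emph{fully mixed} if every $P_\theta$ has full support. We write $P(a)=(P_\theta(a))_{\theta\in\Theta}$.

An \emph{information cost} assigns a value $C(\pi,P)\in[0,\infty]$ to every prior and rule, on all finite $\Theta$ and $A$, subject to the following conditions.
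\begin{itemize}
\item[(C1)] $C(\pi,\cdot)$ is convex and lower semicontinuous on $\Delta(A)^\Theta$.
\item[(C2)] $C(\pi,PK)\le C(\pi,P)$ for every stochastic matrix $K$ from $A$ to a finite set $B$, where $(PK)_\theta=P_\theta K$.
\item[(C3)] $C(\pi,P)=0$ if and only if $P_\theta$ is the same in all states, and $C(\pi,P)<\infty$ if $P$ is fully mixed.
\end{itemize}
Conditions (C1) and (C2) are the usual normalizations \citep{cd2015,ddmo2017}. We assume no differentiability and no relation between the costs at different priors.

The decision maker solves
\[
V(\pi,u)=\max_{P\in\Delta(A)^\Theta}\ \sum_{\theta}\pi(\theta)\,P_\theta\cdot u_\theta-C(\pi,P),
\]
and $\Gamma(\pi,u)$ denotes the set of optimal rules. All axioms are restrictions on $\Gamma$. Since $\Gamma$ determines $C$ (Appendix \ref{app:prelim}), two costs generate the same behavior only if they are equal.

We consider three nested classes of costs. A \emph{divergence} assigns a value $D[p:m]\in[0,\infty]$ to all $p,m\in\Delta(A)$, for every finite $A$, subject to the following conditions.
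\begin{itemize}
\item[(D1)] $D$ is jointly convex and lower semicontinuous.
\item[(D2)] $D[pK:mK]\le D[p:m]$ for every stochastic matrix $K$.
\item[(D3)] $D[p:m]=0$ if and only if $p=m$, and $D[p:m]<\infty$ if $p$ and $m$ have full support.
\end{itemize}
The \emph{information radius} of $D$ is
\begin{equation}\label{eq:radius}
I_D(\pi,P)=\min_{m\in\Delta(A)}\sum_\theta\pi(\theta)D[P_\theta:m],
\end{equation}
and a minimizer is called a \emph{center} of $P$.

Call $\varphi:(0,\infty)\to\R$ \emph{admissible} if it is convex, $\varphi(1)=0$, and it is not affine on any neighborhood of $1$. Then
\[
D_\varphi[p:m]=\sum_a m(a)\,\varphi\!\left(\frac{p(a)}{m(a)}\right)
\]
is a divergence, and its radius $I_\varphi$ is the \emph{Csisz\'ar information}.\footnote{As usual, $\varphi(0)=\lim_{t\downarrow0}\varphi(t)$, $0\,\varphi(x/0)=x\lim_{t\to\infty}\varphi(t)/t$, and $0\cdot\infty=0$. Conditions (D1) and (D2) are standard. Subtracting a multiple of $t-1$ leaves $D_\varphi$ unchanged and makes $\varphi$ nonnegative and strictly positive on one side of $1$, which gives (D3).}

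Finally, for $\alpha\in\R$ put $q=(3+\alpha)/2$ and $\varphi_\alpha(t)=\int_1^t\log_q s\,ds$, where $\log_q s=(s^{1-q}-1)/(1-q)$ and $\log_1=\log$. Then $D_{\varphi_\alpha}$ is the $\alpha$-divergence and $I_\alpha=I_{\varphi_\alpha}$ is the \emph{$\alpha$-information}. Mutual information is $I_{-1}$. We use the following result of \citet{amari2007}; see also \citet[Proposition 1]{ui2026}. Under $I_\alpha$, a fully mixed rule has the unique center
\begin{equation}\label{eq:amari}
m(a)=\frac{M_\alpha[P(a)]}{\sum_b M_\alpha[P(b)]},
\end{equation}
where $M_\alpha$ is the $\pi$-weighted power mean of order $(1-\alpha)/2$.

\section{The default and the information radius}\label{sec:radius}

\begin{axiom}[Anonymity]\label{ax:anon}
A bijection between the state spaces of two problems that preserves priors and payoffs carries optimal rules to optimal rules.
\end{axiom}

Let $(\pi,u)$ and $(\pi',u')$ have the same action set and disjoint state spaces. A \emph{mixture} of them is a problem on $\Theta\cup\Theta'$ with prior $(t\pi,(1-t)\pi')$ and payoffs $(u,u')$, where $0<t<1$. The decision maker is not told which of the two parts contains the state. The \emph{tie problem} has a single state, in which every action pays $0$. We say that $m\in\Delta(A)$ is a \emph{default} of $P\in\Gamma(\pi,u)$ if $(P,m)$ is optimal in some mixture of $(\pi,u)$ with the tie problem.

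\begin{axiom}[Irrelevance of ties]\label{ax:ties}
Every optimal rule has a default.
\end{axiom}

In words, the possibility that her choice will not matter does not change what the decision maker does when it does matter.

\begin{axiom}[Pooling]\label{ax:pool}
If $P\in\Gamma(\pi,u)$ and $P'\in\Gamma(\pi',u')$ have a common default, then $(P,P')$ is optimal in every mixture of the two problems.
\end{axiom}

Knowing her environment may predispose the decision maker toward some actions, and the default measures this predisposition. Pooling says that if she is predisposed in the same way in two environments, then she behaves in the same way when she does not know which one she faces. The axiom is in the spirit of the sure-thing principle and of the consistency axiom of \citet{young1975}.

\begin{proposition}\label{prop:radius}
An information cost $C$ satisfies Axioms \ref{ax:anon}--\ref{ax:pool} if and only if $C=I_D$ for some divergence $D$. The divergence is unique, every divergence defines an information cost, and the defaults of an optimal rule are exactly its centers.
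\end{proposition}

The axioms do not suggest how to construct $D$, and they say nothing directly about distributions other than the default, over which \eqref{eq:radius} nevertheless minimizes. The proof deals with both points at once. By a fixed-point argument, any full-support distribution can be made the default by adding a very likely state with very small payoffs. Axioms \ref{ax:anon} and \ref{ax:pool} then force the value of the original states to become additive as the new state becomes certain.

\begin{example}\label{ex:guess}
There are two equally likely states. The decision maker can bet on either state or take a safe action. She takes the safe action with probability $s\in(0,1)$ in both states, and when she bets she is correct with probability $\rho\in(1/2,1)$. To elicit her default, an experimenter adds a third state in which the three actions are paid equally. Axiom \ref{ax:ties} says that $s$ and $\rho$ remain optimal. By Proposition \ref{prop:radius}, her choice frequencies in the third state are the reference distribution in \eqref{eq:radius}.
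\end{example}

\section{Csisz\'ar information}\label{sec:csiszar}

The next axiom compares two states within a single problem.

\begin{axiom}[Monotonicity]\label{ax:mon}
Let $P\in\Gamma(\pi,u)$. If $P_\theta(a)>P_\tau(a)$ and $P_\theta(b)<P_\tau(b)$, then
\begin{equation}\label{eq:advantage}
u(a,\theta)-u(b,\theta)\ \ge\ u(a,\tau)-u(b,\tau).
\end{equation}
\end{axiom}

If $a$ is chosen more often in $\theta$ than in $\tau$ while $b$ is chosen less often, then the advantage of $a$ over $b$ cannot be smaller in $\theta$.

\begin{proposition}\label{prop:csiszar}
An information cost $C$ satisfies Axioms \ref{ax:anon}--\ref{ax:mon} if and only if $C=I_\varphi$ for some admissible $\varphi$. The function $\varphi$ is unique up to adding a multiple of $t-1$.
\end{proposition}

The function $\varphi$ need not be differentiable, strictly convex or co-finite. The proof shows that Monotonicity makes the divergence \emph{branching}: the cost of moving probability between two actions does not depend on how the other actions are used. That branching leads to a sum form is a classical theme in the theory of entropies \citep{ng1974}.

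\section{\texorpdfstring{The $\alpha$-information}{The alpha-information}}\label{sec:alpha}

\subsection{The characterization}

The ratio $P_\theta(a)/P_\tau(a)$ measures the evidence for $\theta$ against $\tau$ on which the decision maker chooses $a$.

\begin{axiom}[Betweenness]\label{ax:bet}
Let $P\in\Gamma(\pi,u)$ be fully mixed. If $u(c,\omega)=\frac12u(a,\omega)+\frac12u(b,\omega)$ for both $\omega=\theta$ and $\omega=\tau$, then $P_\theta(c)/P_\tau(c)$ lies weakly between $P_\theta(a)/P_\tau(a)$ and $P_\theta(b)/P_\tau(b)$.
\end{axiom}

An action that is a compromise between $a$ and $b$ in two states is chosen on intermediate evidence about those two states, whatever it pays elsewhere. The following is our main result.

\begin{proposition}\label{prop:alpha}
An information cost $C$ satisfies Axioms \ref{ax:anon}--\ref{ax:bet} if and only if $C=\kappa I_\alpha$ for some $\alpha\in\R$ and $\kappa>0$. The pair $(\alpha,\kappa)$ is unique.
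\end{proposition}

Betweenness first rules out flat pieces and kinks in $\varphi$. It then makes the quasi-arithmetic mean generated by $\varphi'$ homogeneous, and the only such means are the power means \citep[Theorem 84]{hlp1952}.

Mutual information results when Monotonicity is required of odds as well as of levels.

\begin{corollary}\label{cor:shannon}
An information cost $C$ equals $\kappa I_{-1}$ for some $\kappa>0$ if and only if it satisfies Axioms \ref{ax:anon}--\ref{ax:pool} and \eqref{eq:advantage} holds whenever $P\in\Gamma(\pi,u)$ and $P_\theta(a)P_\tau(b)>P_\theta(b)P_\tau(a)$.
\end{corollary}

This condition is a monotone version of the independence axiom used by \citet{mm2015}. Propositions \ref{prop:csiszar} and \ref{prop:alpha} thus show what is given up in moving from mutual information to $\alpha$-information: monotonicity of odds is weakened to Monotonicity and Betweenness.

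\subsection{\texorpdfstring{Identification of $\alpha$}{Identification of alpha}}

Estimating $\alpha$ from the response of accuracy to rewards requires knowledge of utility and several reward levels. The default requires neither.

\begin{corollary}\label{cor:ident}
Suppose that Axioms \ref{ax:anon}--\ref{ax:bet} hold, and let $P$ be a fully mixed optimal rule with default $m$. Then
\[
\frac{m(a)}{m(b)}=\frac{M_\alpha[P(a)]}{M_\alpha[P(b)]}\qquad\text{for all }a,b\in A.
\]
If $P_\theta(b)$ is constant in $\theta$ and $P_\theta(a)$ is not, then this equation determines $\alpha$.
\end{corollary}

The equation follows from Propositions \ref{prop:radius} and \ref{prop:alpha} and \eqref{eq:amari}. The last claim holds because the power mean of a nonconstant vector is strictly increasing in its order.

\addtocounter{example}{-1}
\begin{example}[continued]
Let $s_0$ be the probability of the safe action in the tie state. Corollary \ref{cor:ident} gives
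\[
\frac{s_0}{1-s_0}=\frac{s}{1-s}\cdot\frac{1}{2M_\alpha[(\rho,1-\rho)]}.
\]
Hence $\alpha>-1$ if and only if $s_0>s$. For $s=1/2$ and $\rho=3/4$, mutual information predicts $s_0=0.5$. The values $\alpha=3$ and $\alpha=24$, which are close to the two estimates in \citet{ui2026}, predict $s_0\approx0.571$ and $s_0\approx0.653$.
\end{example}

\section{Finite data}\label{sec:finite}

We now turn to the whole class of BDP. We fix $\Theta$ and $\pi$, drop (C3), and do not assume that defaults are observed. Let $f:\R^\Theta_+\to[0,\infty]$ be convex and lower semicontinuous with $f(\one)=0$. Let $F(x,y)=yf(x/y)$, extended to $y=0$ by the recession function of $f$, so that $F$ is sublinear. The $f$-information of $P$ is $\min_{m\in\Delta(A)}\sum_aF(P(a),m(a))$.

A \emph{data set} consists of problems $(\pi,u_i)$ with action sets $A_i$ and observed rules $P^i$, for $i=1,\dots,n$. A cost \emph{rationalizes} it if each $P^i$ is optimal in problem $i$. Write
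\[
x_{ia}=P^i(a),\quad g_{ia}=\sum_\theta\pi(\theta)x_{ia}(\theta)u_i(a,\theta),\quad U_j(x)=\max_{b\in A_j}\sum_\theta\pi(\theta)x(\theta)u_j(b,\theta).
\]
In this section $(i,a)$ ranges over the pairs with $x_{ia}\ne0$.

A \emph{reallocation} consists of numbers $y_{iaj}\ge0$ and $\beta_i\ge0$ such that
\[
\sum_jy_{iaj}=\beta_i\ \text{ for all }(i,a),\qquad \sum_{i,a}y_{iaj}x_{ia}=\beta_j\one\ \text{ for all }j.
\]
It weights problem $i$ by $\beta_i$ and sends the posterior behind action $a$ to problem $j$ at rate $y_{iaj}$, in such a way that each problem receives a Bayes-plausible distribution of posteriors. It is \emph{improving} if $\sum_{i,a,j}y_{iaj}(U_j(x_{ia})-g_{ia})>0$. For $t\in\R^n$, it is \emph{$t$-balanced} if, for each $i$, the sum $\sum_jy_{iaj}t_j$ does not depend on $a$.

\begin{proposition}\label{prop:finite}
The following statements are equivalent.
\begin{enumerate}
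\item Some $f$-information cost rationalizes the data set.
\item There exist $\lambda_i\in\R^\Theta$, $t_i\in\R$ and $m_{ia}\in\R$ with $\sum_am_{ia}=1$ such that
\begin{equation}\label{eq:afriat}
U_j(x_{ia})-g_{ia}\le(\lambda_j-\lambda_i)\cdot x_{ia}+(t_j-t_i)m_{ia}\qquad\text{for all }(i,a)\text{ and }j.
\end{equation}
\item There exists $t\in\R^n$ such that no $t$-balanced reallocation is improving.
\end{enumerate}
\end{proposition}

This places $f$-information between the two known tests. If $t$ is constant, every reallocation is balanced, and we obtain the condition by which \citet{denti2022} characterizes posterior separability. Reallocations in which $y_{iaj}$ does not depend on $a$ are balanced for every $t$, and ruling out the improving ones is the test of \citet{cd2015} for general costs. When $n=2$ and $t_1\neq t_2$, these are the only balanced reallocations. Thus two observations cannot separate $f$-information from general costs. Three observations can.

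\begin{example}
There are two states and four actions. A rule $P$ reveals four distinct posteriors, and under $u_1$ each action is the unique best action at its posterior. For $j=2,3$, let $u_j(a,\theta)=u_1(a,\theta)+b_j(a)$, with bonuses small enough to preserve this property. Choose them so that the vectors $z_j=(b_j(a)\,\pi\cdot P(a))_a$, together with $P_1$ and $P_2$, span $\R^4$. Suppose that $P$ is observed in all three problems. The test of \citet{cd2015} is passed, because the same information is used optimally in each problem. The inequalities \eqref{eq:afriat} from $1$ to $j$ and from $j$ to $1$ add up to $0\le0$, so all of them would have to bind. Then $z_2$ and $z_3$ would lie in the span of $P_1$, $P_2$ and $(m_{1a})_a$, which is impossible.
\end{example}

\section{Discussion}\label{sec:discussion}

\subsection{Comparison with BDP and Ui}

BDP and \citet{ui2026} start from a cost and derive optimal behavior. Propositions \ref{prop:csiszar} and \ref{prop:alpha} go from behavior to the cost, and Proposition \ref{prop:radius} gives the reference distribution in their optimality conditions an observable counterpart. The same axioms cover the co-finite range $\alpha\le-1$ and the range $\alpha>-1$, although the supports of optimal rules can differ sharply between the two.

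Our two kinds of result have different scope. The axioms concern the entire correspondence $\Gamma$, across state spaces and with known utility. Proposition \ref{prop:finite} needs only finitely many observations at one prior, but it involves a search over $t$. For fixed $t$ the test is a linear program. We do not provide an efficient method for the search, or a list of axioms on $\Gamma$ for general $f$-information.

\subsection{The role of the axioms}

The cost $I_\varphi$ with $\varphi=\varphi_{-1}+\varphi_1$ satisfies Axioms \ref{ax:anon}--\ref{ax:mon} but not Axiom \ref{ax:bet}.

The radius of the R\'enyi divergence $-2\log\sum_a\sqrt{p(a)m(a)}$ satisfies Axioms \ref{ax:anon}--\ref{ax:pool}. It also satisfies Axiom \ref{ax:bet}, because at a fully mixed optimum $(P_\theta(a)/m(a))^{-1/2}$ is affine in $u(a,\theta)$ in each state. It violates identity \eqref{eq:midpoint} below, and hence Axiom \ref{ax:mon}.

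The cost $I_\alpha+I_\alpha^2$ satisfies Axioms \ref{ax:anon}, \ref{ax:mon} and \ref{ax:bet}, because each of its optimal rules is optimal under some $\kappa I_\alpha$. It violates identity \eqref{eq:delete} below, which follows from Axioms \ref{ax:anon}--\ref{ax:pool}. The axioms on defaults are therefore what distinguishes $\alpha$-information from its monotone transformations, such as the cost in \citet{csaba2021}.

\appendix

\section{Proofs}

\subsection{Preliminaries}\label{app:prelim}

If $G$ is a finite convex function on a Euclidean space and $s(x)\in\partial G(x)$ for every $x$, then
\begin{equation}\label{eq:integral}
G(x+d)-G(x)=\int_0^1s(x+td)\cdot d\,dt
\end{equation}
\citep[Corollary 24.2.1]{rockafellar1970}. This gives the following lemma.

\begin{lemma}\label{lem:common}
Two finite convex functions that have a common subgradient at every point, and agree at one point, are equal.
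\end{lemma}

If $P\in\Gamma(\pi,u)$, then $(\pi(\theta)P_\theta)_\theta$ is a subgradient of $V(\pi,\cdot)$ at $u$. Also $V(\pi,0)=0$. Hence $\Gamma$ determines $V$, and $V$ determines $C$ by (C1) and the Fenchel--Moreau theorem. In particular, under Axiom \ref{ax:anon}, $C$ is invariant to renaming states.

Throughout, $e$ is the uniform distribution on the relevant action set, and
\[
\Phi(P,m)=\sum_\theta\pi(\theta)\bigl(P_\theta\cdot u_\theta-D[P_\theta:m]\bigr).
\]
Under $I_D$, a rule $P$ is optimal and has center $m$ if and only if $(P,m)$ maximizes $\Phi$. In that case each $P_\theta$ maximizes $p\cdot u_\theta-D[p:m]$, and we say that $P_\theta$ is a \emph{best response to $u_\theta$ at $m$}.

\begin{lemma}\label{lem:sym}
Let $D\ge0$ satisfy (D1), (D2) and $D[m:m]=0$. Let $\sigma$ range over the cyclic shifts of $A=\{1,\dots,N\}$.
\begin{enumerate}
\item[(a)] $D[p:m]$ is unchanged by relabeling actions, by adding actions that are null under both $p$ and $m$, and by splitting an action in the same proportions under $p$ and $m$. In particular, if $m$ has full support and rational entries, then $D[p:m]=D[\tilde p:e]$ for a splitting $\tilde p$ of $p$.
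\item[(b)] The rule $(\sigma p)_\sigma$ on $N$ equally likely states has radius $D[p:e]$.
\item[(c)] Let $p^k$ be a best response to $v^k$ at $e$, for $k=1,2$. Then some problem has an optimal rule $P$ under $I_D$ and states $\theta,\tau$ with $(u_\theta,P_\theta)=(v^1,p^1)$ and $(u_\tau,P_\tau)=(v^2,p^2)$. If $p^1$ and $p^2$ have full support, $P$ is fully mixed.
\end{enumerate}
\end{lemma}

\begin{proof}
Each operation in (a) is a garbling that can be undone by a garbling. For (b), the function $m\mapsto\sum_\sigma D[\sigma p:m]$ is convex and shift invariant, so it is minimized at $e$. For (c), take $2N$ equally likely states $(k,\sigma)$ with payoffs $\sigma v^k$. The function $m\mapsto\max_P\Phi(P,m)$ is concave and shift invariant, so it is maximized at $e$. Hence the rule $P_{(k,\sigma)}=\sigma p^k$ is optimal.
\end{proof}

\subsection{Proof of Proposition \ref{prop:radius}}

\emph{Necessity.} Conditions (D1)--(D3) give (C1)--(C3) for $I_D$, and Axiom \ref{ax:anon} is clear. In a mixture with the tie problem, the rule $(P,n)$ yields
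\[
\max_m\ t\,\Phi(P,m)-(1-t)D[n:m].
\]
By (D3), it is optimal if and only if $(P,n)$ maximizes $\Phi$. So defaults are centers, and Axiom \ref{ax:ties} holds. If $(P,m)$ and $(P',m)$ maximize the functions $\Phi$ and $\Phi'$ of two problems, then $(P,P',m)$ maximizes $t\Phi+(1-t)\Phi'$. This is Axiom \ref{ax:pool}.

\medskip
\noindent\emph{Sufficiency.} We replace priors by positive weights $w$. With $|w|=\sum_\theta w_\theta$, put $C(w,P)=|w|\,C(w/|w|,P)$ and $V(w,u)=|w|\,V(w/|w|,u)$. Write
\[
\langle u,P\rangle=\sum_\theta w_\theta P_\theta\cdot u_\theta,\qquad \|u\|=\sum_\theta w_\theta\max_a|u(a,\theta)|.
\]
The weights $(w,S)$ describe the same states together with a new state of weight $S>0$.

\medskip
\noindent\textbf{Step 1: deleting a state.} For all $w$, $S$ and $P$,
\begin{equation}\label{eq:delete}
\min_{n\in\Delta(A)}C\bigl((w,S),(P,n)\bigr)=C(w,P).
\end{equation}

To prove this, fix $u$ and let $P$ be optimal in $(w,u)$ with default $m$. In the tie problem, the rule $m$ is optimal and has default $m$. By Pooling, $(P,m)$ is optimal in $((w,S),(u,0))$ for every $S$. So the convex functions $u\mapsto V((w,S),(u,0))$ and $u\mapsto V(w,u)$ have a common subgradient at every point. Both vanish at $0$, so they are equal by Lemma \ref{lem:common}. They are the conjugates of the two sides of \eqref{eq:delete}, which are convex and lower semicontinuous in $P$. This proves \eqref{eq:delete}.

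Two consequences will be used. Deleting a state never raises the weighted cost. Moreover, if $(P,n)$ is optimal in $((w,S),(u,0))$, then $P$ is optimal in $(w,u)$ and has default $n$.

\medskip
\noindent\textbf{Step 2: a monotone relation.} For $m\in\Delta(A)$, let $\mathcal R_m\subset\R^A\times\Delta(A)$ be the closure of the set of all pairs $(u_\theta,P_\theta)$, where $\theta$ is a state of some problem and $P$ is an optimal rule of that problem with default $m$. Then
\begin{equation}\label{eq:monotone}
(v-v')\cdot(p-p')\ge0\qquad\text{for all }(v,p),(v',p')\in\mathcal R_m.
\end{equation}

It suffices to consider pairs $(u_\theta,P_\theta)$ and $(u'_\tau,P'_\tau)$ that come from two problems, whose state spaces we may take to be disjoint. Mix the problems so that $\theta$ and $\tau$ are equally likely. By Pooling, $(P,P')$ is optimal. Exchanging $P_\theta$ and $P'_\tau$ leaves the cost unchanged by Anonymity, so it cannot raise the expected payoff. This is \eqref{eq:monotone}.

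\medskip
\noindent\textbf{Step 3: inducing a default.} Define\footnote{Letting one costless state dominate is familiar from capacity per unit cost \citep{verdu1990}.}
\[
G_S(u,r)=\max_P\ \langle u,P\rangle-C\bigl((w,S),(P,r)\bigr),\qquad r\in\Delta(A).
\]
This function is convex and $1$-Lipschitz in $u$, and it is concave in $r$. The rule $P_\theta\equiv r$ shows that $|G_S(u,r)|\le\|u\|$. Uniformly bounded concave functions are equi-Lipschitz near a relative interior point \citep[Theorem 10.6]{rockafellar1970}. Hence, for every $u$,
\begin{equation}\label{eq:equi}
G_S(u,r_S)-G_S(u,m)\to0\quad\text{if $r_S\to m$ and $m$ has full support.}
\end{equation}

We claim that, for every $(w,u)$ and every full-support $m$, and for all large $S$, there are $r_S$ and $P^S$ such that
\begin{equation}\label{eq:induce}
r_S\to m,\qquad P^S\text{ attains }G_S(u,r_S),\qquad (u_\theta,P^S_\theta)\in\mathcal R_m\ \text{ for all }\theta.
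\end{equation}

Put $k=2\|u\|$, $\mu=\min_am(a)$ and $R=2(k+1)/\mu$. For $z\in[0,R]^A$, consider the problem with weights $(w,S,S)$ and payoffs $(u,z/S,0)$. Let $(P,r,n)$ be optimal in it. Comparison with always choosing an action that maximizes $z$ gives
\[
z\cdot r-C\bigl((w,S,S),(P,r,n)\bigr)\ge\max_az(a)-k.
\]
Thus $z\cdot r\ge\max_az(a)-k$, and the cost is at most $k$. Deleting the states in $\Theta$ gives $2S\,C((\frac12,\frac12),(r,n))\le k$. Let $\delta_S$ be the largest value of $\|r-n\|_1$ compatible with this inequality. By (C3), lower semicontinuity and compactness, $\delta_S\to0$. Take $S$ so large that $\delta_S\le\mu/2$.

Let $N(z)$ be the set of last components $n$ of optimal rules. It is nonempty and convex. Its graph is closed, because the objective is upper semicontinuous and the value is continuous in $z$. By Kakutani's theorem there is a pair $(z,n)$ such that $n\in N(z)$ and $z$ maximizes $z'\cdot(m-n)$ over $z'\in[0,R]^A$. Suppose that $n\neq m$. Then $m-n$ has a positive and a negative coordinate, so $\max_az(a)=R$ and $\min_az(a)=0$. Also $z\cdot m\ge z\cdot n$. Therefore
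\[
R-R\mu\ \ge\ z\cdot m\ \ge\ z\cdot n\ \ge\ R-k-R\delta_S.
\]
This gives $k\ge R\mu/2=k+1$, a contradiction. Hence $n=m$.

Let $(P^S,r_S,m)$ be the corresponding optimal rule. Then $\|r_S-m\|_1\le\delta_S$. By Step 1, $(P^S,r_S)$ is optimal in $((w,S),(u,z/S))$ and has default $m$. This proves \eqref{eq:induce}.

\medskip
\noindent\textbf{Step 4: the limit is additive.} For each full-support $m$ there is a finite convex function $W(\cdot,m)$ on $\R^A$ such that, for all $(w,u)$,
\begin{equation}\label{eq:limit}
\lim_{S\to\infty}G_S(u,m)=\sum_\theta w_\theta W(u_\theta,m).
\end{equation}

Fix $w$. By the Arzel\`a--Ascoli theorem, every sequence $S\to\infty$ has a subsequence along which $G_S(\cdot,m)$ converges pointwise. Let $G$ be such a limit. It is finite and convex, with $G(0)=0$. Given $u$, take $(r_S,P^S)$ from \eqref{eq:induce} and pass to a further subsequence along which $P^S\to P$. For every $u'$,
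\[
G_S(u',r_S)\ge G_S(u,r_S)+\langle u'-u,P^S\rangle.
\]
Using \eqref{eq:equi} to pass to the limit, we obtain
\begin{equation}\label{eq:subgrad}
(w_\theta P_\theta)_\theta\in\partial G(u),\qquad (u_\theta,P_\theta)\in\mathcal R_m\ \text{ for all }\theta.
\end{equation}

Let $W(\cdot,m)$ be one such limit for a single state of weight $1$. By \eqref{eq:subgrad}, it has at each $v$ a subgradient $s(v)$ with $(v,s(v))\in\mathcal R_m$. Let $(v,p)\in\mathcal R_m$ and $d\in\R^A$. By \eqref{eq:monotone}, $s(v+td)\cdot d\ge p\cdot d$ for all $t>0$. So \eqref{eq:integral} gives $W(v+d,m)-W(v,m)\ge p\cdot d$. That is, $p$ is a subgradient of $W(\cdot,m)$ at $v$.

Return to an arbitrary $w$ and an arbitrary limit $G$. By \eqref{eq:subgrad} and the last paragraph, $G$ and $u\mapsto\sum_\theta w_\theta W(u_\theta,m)$ have a common subgradient at every point. By Lemma \ref{lem:common} they are equal. All subsequential limits therefore coincide, which proves \eqref{eq:limit}.

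\medskip
\noindent\textbf{Step 5: the value.} As a limit of the functions $G_S$ for one state of weight $1$, $W$ is concave in $m$ and satisfies
\begin{equation}\label{eq:Wprop}
\begin{gathered}
W(0,m)=0,\qquad W(v,m)\ge m\cdot v,\\
W(v+d,m)\le W(v,m)+\max_ad(a),\qquad W(Kv,m)\le W(v,mK).
\end{gathered}
\end{equation}
The last inequality follows from (C2), for stochastic matrices $K$ from $A$ to $B$ with positive entries and for $v\in\R^B$. A bounded concave function on the relative interior of a simplex has a unique continuous extension to the simplex \citep[Theorem 10.3]{rockafellar1970}. Extend $W(v,\cdot)$ in this way. The extension is convex and uniformly Lipschitz in $v$, so it is jointly continuous. Hence \eqref{eq:Wprop} holds for all $m$ and all stochastic $K$.

We claim that
\begin{equation}\label{eq:value}
V(w,u)=\max_{m\in\Delta(A)}\sum_\theta w_\theta W(u_\theta,m).
\end{equation}
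By \eqref{eq:delete}, $V(w,u)=\max_rG_S(u,r)$ for every $S$. With \eqref{eq:limit} and continuity, this gives ``$\ge$''. For the converse, let $r_S$ maximize $G_S(u,\cdot)$, and pass to a subsequence along which $r_S\to r$. For $\eta\in(0,1)$, concavity gives
\[
G_S\bigl(u,(1-\eta)r_S+\eta e\bigr)\ge(1-\eta)V(w,u)-\eta\|u\|.
\]
By \eqref{eq:equi} and \eqref{eq:limit}, the left side converges to $\sum_\theta w_\theta W(u_\theta,(1-\eta)r+\eta e)$. Letting $\eta\downarrow0$ proves \eqref{eq:value}.

\medskip
\noindent\textbf{Step 6: the divergence.} Define $D[p:m]=\sup_v\{p\cdot v-W(v,m)\}$. This is a supremum of continuous, jointly convex functions of $(p,m)$, so (D1) holds. By \eqref{eq:Wprop}, $D\ge0$, $D[m:m]=0$, and
\[
D[pK:mK]\le\sup_v\{p\cdot Kv-W(Kv,m)\}\le D[p:m],
\]
which is (D2). The third property in \eqref{eq:Wprop} implies that all subgradients of $W(\cdot,m)$ lie in $\Delta(A)$. Hence $W(v,m)=\max_{p\in\Delta(A)}\{p\cdot v-D[p:m]\}$. Substituting into \eqref{eq:value} shows that $C(\pi,\cdot)$ and $I_D(\pi,\cdot)$ have the same conjugate. Both are convex and lower semicontinuous, so $C=I_D$.

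It remains to verify (D3). If $D[p:m]=0$, then the two-state rule $(p,m)$ has zero cost, so $p=m$ by (C3). By Lemma \ref{lem:sym}(a), (b) and (C3), $D[p:m]$ is finite when $p$ and $m$ have full support and $m$ is rational. By convexity it is finite for all full-support pairs.

\medskip
\noindent\emph{Uniqueness.} By Lemma \ref{lem:sym}(a) and (b), $C$ determines $D[p:m]$ on full-support pairs with rational $m$. Being finite and convex on the set of full-support pairs, $D$ is continuous there. Its remaining values are limits along segments from that set \citep[Theorem 7.5]{rockafellar1970}. So $C$ determines $D$. \qed

\subsection{Proof of Proposition \ref{prop:csiszar}}

\emph{Necessity.} Axioms \ref{ax:anon}--\ref{ax:pool} hold by Proposition \ref{prop:radius}. Let $P$ be optimal with center $m$. Then $D_\varphi[p:m]=\sum_ak_a(p(a))$ with each $k_a$ convex, and $P_\theta$ and $P_\tau$ are best responses at $m$ with finite divergence. Suppose that $P_\theta(a)>P_\tau(a)$ and $P_\theta(b)<P_\tau(b)$. Move a small mass $\eta$ from $a$ to $b$ in $P_\theta$, and from $b$ to $a$ in $P_\tau$. The two arguments of $k_a$ move toward each other, as do those of $k_b$. So the sum of the two divergences does not increase. Hence the sum of the two expected payoffs cannot increase, which is \eqref{eq:advantage}.

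\medskip
\noindent\emph{Sufficiency.} By Proposition \ref{prop:radius}, $C=I_D$ for a divergence $D$.

\medskip
\noindent\textbf{Step 1: branching.} Let $p$ and $\tilde p$ have full support and agree on two actions $a$ and $b$. Let $d$ be the vector with $d(a)=1$, $d(b)=-1$ and zeros elsewhere. On the interval $-p(a)<s<p(b)$, define the finite convex functions
\[
g(s)=D[p+sd:e],\qquad \tilde g(s)=D[\tilde p+sd:e].
\]
We claim that $g-\tilde g$ is constant.

Let $s>s'$ be points at which both functions are differentiable. Since $D[\cdot:e]$ has a subgradient at every full-support point, $p+sd$ is a best response at $e$ to some $v$, and $\tilde p+s'd$ is a best response at $e$ to some $\tilde v$. Necessarily $v(a)-v(b)=g'(s)$ and $\tilde v(a)-\tilde v(b)=\tilde g'(s')$. Lemma \ref{lem:sym}(c) and Monotonicity give $g'(s)\ge\tilde g'(s')$. Symmetrically, $\tilde g'(s)\ge g'(s')$. Letting $s'\uparrow s$ gives $g'(s)=\tilde g'(s)$. This holds for almost every $s$, which proves the claim.

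\medskip
\noindent\textbf{Step 2: a midpoint identity.} Write $p\oplus r=(p/2,r/2)$ for the distribution on the disjoint union of two action sets. Let $p,p',r$ have full support on $N$ actions. We can pass from $p$ to $p'$ by finitely many transfers between two actions while keeping full support: always move mass from an action above its target to one below it, until one of them reaches its target. By Step 1, it follows that
\[
D[p\oplus r:e]-D[p'\oplus r:e]
\]
does not depend on $r$. Equate its values at $r=p$ and $r=p'$, and use Lemma \ref{lem:sym}(a). The result is $2D[p\oplus p':e]=D[p:e]+D[p':e]$. Splitting with a common denominator extends this identity to rational references, and continuity then gives
\begin{equation}\label{eq:midpoint}
D[p\oplus p':m\oplus m']=\tfrac12D[p:m]+\tfrac12D[p':m']
\end{equation}
for all full-support pairs $(p,m)$ and $(p',m')$.

\medskip
\noindent\textbf{Step 3: the sum form.} Let $\mathcal L$ be the set of finitely supported probability measures on $(0,\infty)$ with mean $1$. A full-support pair defines $\ell=\sum_am(a)\delta_{p(a)/m(a)}\in\mathcal L$, and every element of $\mathcal L$ arises in this way. By Lemma \ref{lem:sym}(a), $D[p:m]=\mathcal D(\ell)$ depends only on $\ell$. Placing two pairs on disjoint action sets and using (D1) shows that $\mathcal D$ is convex. By \eqref{eq:midpoint}, it meets its chord at the midpoint of every segment. Hence $\mathcal D$ is affine on $\mathcal L$.

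Since all elements of $\mathcal L$ have mass $1$, $\mathcal D$ extends to a linear functional on their span, and then to all finitely supported signed measures on $(0,\infty)$. Let $\varphi(t)$ be its value at $\delta_t$. Then $\mathcal D(\ell)=\int\varphi\,d\ell$ and $\varphi(1)=0$. Any two points, with any relative weights, can be atoms of some $\ell\in\mathcal L$. Merging the two actions replaces these atoms by their weighted mean, so (D2) implies that $\varphi$ is convex. By (D3), $\varphi$ is not affine near $1$. Thus $\varphi$ is admissible, and $D=D_\varphi$ on full-support pairs. Both sides are convex and lower semicontinuous, so they agree everywhere.

\medskip
\noindent\emph{Uniqueness.} The divergence is unique. So if $\psi$ is the difference of two generators, then $\int\psi\,d\ell=0$ for all $\ell\in\mathcal L$. Two-point measures give $\psi(x)/(x-1)=\psi(y)/(y-1)$ whenever $x<1<y$. \qed

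\subsection{Proof of Proposition \ref{prop:alpha}}

\emph{Necessity.} Axioms \ref{ax:anon}--\ref{ax:mon} hold by Proposition \ref{prop:csiszar}. Let $P$ be optimal and fully mixed. Its center $m$ has full support by \eqref{eq:amari}. Put $L_\omega(a)=P_\omega(a)/m(a)$. The first-order condition in state $\omega$ is
\[
\kappa\log_qL_\omega(a)=u(a,\omega)-\lambda_\omega\qquad\text{for all }a,
\]
for some constant $\lambda_\omega$. Under the hypothesis of Axiom \ref{ax:bet}, $L_\omega(c)$ is therefore the power mean of order $1-q$ of $L_\omega(a)$ and $L_\omega(b)$, for $\omega=\theta,\tau$. Power means are increasing and homogeneous. So if $k_1L_\tau\le L_\theta\le k_2L_\tau$ holds at $a$ and at $b$, it holds at $c$. This is Betweenness.

\medskip
\noindent\emph{Sufficiency.} By Proposition \ref{prop:csiszar}, $C=I_\varphi$. Take any $x_i,y_i>0$ and any subgradients $\xi_i\in\partial\varphi(x_i)$ and $\eta_i\in\partial\varphi(y_i)$, for $i=1,2,3$. For large $N$, there is a full-support $p$ on $N$ actions with $Np(i)=x_i$ for $i=1,2,3$. It is a best response at $e$ to every $v$ such that $v(a)\in\partial\varphi(Np(a))$ for all $a$, and we can take $v(i)=\xi_i$. The same applies to $(y_i,\eta_i)$. Lemma \ref{lem:sym}(c) and Betweenness now give
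\begin{equation}\label{eq:star}
\xi_3=\frac{\xi_1+\xi_2}2,\quad \eta_3=\frac{\eta_1+\eta_2}2,\quad \frac{x_1}{y_1}=\frac{x_2}{y_2}=k\qquad\Longrightarrow\qquad\frac{x_3}{y_3}=k.
\end{equation}

First, $\varphi$ is strictly convex. Suppose that $\xi\in\partial\varphi(x)\cap\partial\varphi(x')$. Let all six subgradients equal $\xi$, let $x_3=x'$, and let the other five points equal $x$. Then \eqref{eq:star} gives $x'=x$.

Second, $\varphi$ is differentiable. Suppose that $\partial\varphi(x)=[l,r]$ with $l<r$. Choose $x'>x$ with a subgradient $r+\delta$, where $0<\delta<r-l$. Take
\[
x_1=y_1=x,\quad \xi_1=l,\quad \eta_1=r,\qquad x_2=y_2=x',\quad \xi_2=\eta_2=r+\delta.
\]
Then $\xi_3=(l+r+\delta)/2$ is a subgradient at $x_3=x$, whereas $\eta_3=r+\delta/2$ is a subgradient at some $y_3>x$. This contradicts \eqref{eq:star} with $k=1$.

Thus $h=\varphi'$ is continuous and strictly increasing, and we may normalize $h(1)=0$. By \eqref{eq:star}, for each $k>0$ the continuous map $\eta\mapsto h(kh^{-1}(\eta))$ preserves midpoints, so it is affine. That is,
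\[
h(kt)=\beta(k)h(t)+h(k)\qquad\text{for all }k,t>0,
\]
for some function $\beta$. Exchanging $k$ and $t$ gives $(\beta(k)-1)h(t)=(\beta(t)-1)h(k)$, so $\beta=1+\gamma h$ for a constant $\gamma$. If $\gamma=0$, then $h(kt)=h(k)+h(t)$, and $h=\kappa\log$. If $\gamma\ne0$, then $\beta$ is continuous and nonconstant with $\beta(kt)=\beta(k)\beta(t)$. So $\beta(t)=t^{1-q}$ for some $q\neq1$, and $h=\kappa\log_q$ with $\kappa=(1-q)/\gamma$. In both cases $\kappa>0$, because $h$ is strictly increasing. Hence $\varphi=\kappa\varphi_\alpha$ with $\alpha=2q-3$. Uniqueness follows from that of $\varphi$. \qed

\subsection{Proof of Corollary \ref{cor:shannon}}

Under $\kappa I_{-1}$, an optimal rule has $P_\theta(a)$ proportional to $m(a)\exp(u(a,\theta)/\kappa)$ in each state \citep{mm2015}, which gives the condition.

Conversely, the condition implies Axiom \ref{ax:mon}, so $C=I_\varphi$. The construction that led to \eqref{eq:star} shows that
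\[
x_1/x_2>y_1/y_2\quad\Longrightarrow\quad\xi_1-\xi_2\ge\eta_1-\eta_2
\]
for all choices of subgradients. Take $y_1=y_2$, and let $x_1$ decrease to a point $x_2$ at which $\varphi$ is differentiable. This shows that $\partial\varphi(y_1)$ is a singleton. So $h=\varphi'$ exists and is continuous, and we normalize $h(1)=0$. By continuity and symmetry, $h(x_1)-h(x_2)=h(y_1)-h(y_2)$ whenever $x_1/x_2=y_1/y_2$. Hence $h=\kappa\log$, and $\kappa>0$ by admissibility. \qed

\subsection{Proof of Proposition \ref{prop:finite}}

The substitution $m_{ia}=\pi\cdot x_{ia}+\varepsilon_{ia}$ and $\lambda_j=\lambda'_j-t_j\pi$ turns statement 2 into the system
\begin{equation}\label{eq:afriat2}
U_j(x_{ia})-g_{ia}\le(\lambda'_j-\lambda'_i)\cdot x_{ia}+(t_j-t_i)\varepsilon_{ia},\qquad\sum_a\varepsilon_{ia}=0.
\end{equation}

\noindent\emph{Equivalence of 2 and 3.} Fix $t$. By Farkas' lemma, \eqref{eq:afriat2} has no solution $(\lambda',\varepsilon)$ if and only if there is $y\ge0$ such that $\sum y_{iaj}(U_j(x_{ia})-g_{ia})>0$,
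\[
\sum_{i,a}y_{iaj}x_{ia}=\sum_{a,k}y_{jak}x_{ja}\quad\text{for all }j,
\]
and $\sum_jy_{iaj}(t_j-t_i)$ does not depend on $a$. Raising a diagonal entry $y_{iai}$ preserves these properties, because $U_i(x_{ia})\ge g_{ia}$. So we may assume that $\sum_jy_{iaj}=\beta_i$ does not depend on $a$. Since $\sum_ax_{ja}=\one$, the properties then say exactly that $y$ is an improving $t$-balanced reallocation.

\medskip
\noindent\emph{Statement 2 implies 1.} Replacing $(t,\varepsilon)$ by $(Rt,\varepsilon/R)$ preserves \eqref{eq:afriat2}. Taking $R$ large, we may assume that all $m_{ia}$ in \eqref{eq:afriat} are positive. Put $m_{ia}=0$ for unchosen actions. Define the sublinear function
\[
F(x,y)=\max_j\{U_j(x)-\lambda_j\cdot x-t_jy\}.
\]
For every rule $Q$ in problem $i$ and every $m\in\Delta(A_i)$, the expected payoff of $Q$ minus $\sum_aF(Q(a),m(a))$ is at most $\lambda_i\cdot\one+t_i$. By \eqref{eq:afriat}, this bound is attained at $P^i$ and $(m_{ia})_a$. Subtract from $F$ a linear function that supports it at $(\one,1)$. This changes all costs by the same constant. The function $f=F(\cdot,1)$ is then convex, continuous and nonnegative, with $f(\one)=0$, and its $f$-information rationalizes the data.

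\medskip
\noindent\emph{Statement 1 implies 2.} Let $(m_{ia})_a$ attain the minimum in the $f$-information of $P^i$. For now, let $(i,a)$ range over all actions, chosen or not. The numbers $F_{ia}=F(x_{ia},m_{ia})$ are finite by optimality. Suppose that \eqref{eq:afriat} has no solution $(\lambda,t)$ for these $m_{ia}$. Farkas' lemma and the same adjustment of the diagonal give $y\ge0$ with $\sum y_{iaj}(U_j(x_{ia})-g_{ia})>0$ and
\[
\sum_jy_{iaj}=\beta_i,\qquad\sum_{i,a}y_{iaj}(x_{ia},m_{ia})=\beta_j(\one,1).
\]
If $\beta_j>0$, assign each vector $(y_{iaj}/\beta_j)(x_{ia},m_{ia})$ to an action of $A_j$ that attains $U_j(x_{ia})$, and add up the vectors assigned to each action. The result is a rule and a reference distribution for problem $j$. Sublinearity of $F$ and optimality of $P^j$ give
\[
\sum_{i,a}y_{iaj}\bigl(U_j(x_{ia})-F_{ia}\bigr)\le\beta_j\sum_a(g_{ja}-F_{ja}).
\]
If $\beta_j=0$, both sides are zero. When we sum over $j$, the terms $F_{ia}$ cancel, and we obtain $\sum y_{iaj}(U_j(x_{ia})-g_{ia})\le0$. This is a contradiction, so \eqref{eq:afriat} has a solution.

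Finally, for an unchosen action $a$, \eqref{eq:afriat} reads $0\le(t_j-t_i)m_{ia}$. Adding this to the inequalities of a chosen action of problem $i$ transfers the mass $m_{ia}$ to that action. We thus obtain a solution indexed by the chosen actions only. \qed

\end{document}
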